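\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\I}{{\boldsymbol{I}}}
\newcommand{\II}{{\boldsymbol{I}\kern-0.05cm\boldsymbol{I}}}
\newcommand{\res}{\mathord\upharpoonright}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ri}{ri}

\title[The no-$\beta$ McMullen game for norms and convex bodies]
{The no-$\beta$ McMullen game for arbitrary norms and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crone, Fishman and Jackson proved that the no-$\beta$ McMullen game is equivalent to the perfect set game when it is played with a strictly convex body, a polytope, or a planar convex body. They asked whether this holds for every convex body in $\R^d$. We show that it fails for every $d\geq 3$: for a suitable body, player $\II$ removes a Cantor subset of a circle in two moves. The example also answers their question about a geometric Cantor--Bendixson derivative. In the other direction, we prove the equivalence for every norm on $\R^d$, for every smooth body, and for every body in $\R^3$ with countably many extreme points. For $d\geq 3$ we determine the interior of the set of bodies for which the equivalence holds, and for $d=3$ we show that this set of bodies is not Borel. Finally, a separable Banach space has the equivalence for all of its equivalent norms iff it is finite dimensional.
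\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In McMullen's absolute game \cite{McMullen}, one player chooses a nested sequence of balls, and after each choice the opponent deletes a ball. A parameter $\beta$ limits how fast the first player's radii may shrink and how large the deleted balls may be. Crone, Fishman and Jackson \cite{CFJ} studied the game obtained by dropping both limits, with a convex set in place of the ball.

Let $P\subseteq\R^d$ be a \emph{convex body}, that is, a compact convex set with non-empty interior. A \emph{copy} of $P$ is a set $Q=x+\rho P$ with $\rho>0$, and $\rho(Q)=\rho$ is its \emph{scale}. Given $A\subseteq\R^d$, the \emph{no-$\beta$ McMullen game} $G_P(A)$ is played as follows. Player $\I$ plays copies $P_0,P_2,\dots$ and player $\II$ plays copies $P_1,P_3,\dots$, in turn, subject to
\[
\rho(P_{2n+1})<\rho(P_{2n}),\qquad P_{2n+2}\subseteq P_{2n}\sm P_{2n+1}.
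\]
Player $\I$ wins the run if $A$ meets $\bigcap_nP_{2n}$. The same definition applies to the closed unit ball of a Banach space. As in \cite{CFJ}, the base theory is $\mathsf{ZF}+\mathsf{DC}$, and target sets are arbitrary.

We call $P$ \emph{tame} if this game is equivalent to the perfect set game of Davis \cite{Davis}. This means that, for every $A$, player $\I$ has a winning strategy iff $A$ contains a (non-empty) perfect set, and player $\II$ has one iff $A$ is countable. Fishman, Reams and Simmons \cite{FRS} had obtained such an equivalence for the game in which $\II$ remains bound by $\beta$. The main results of \cite{CFJ} are that strictly convex bodies, polytopes and planar convex bodies are tame. Question~1 of that paper asks whether every convex body is tame. We know of no later work on it. Our first theorem shows that the planar result does not extend to any higher dimension.

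\begin{theorem}\label{thm:counter}
For every $d\geq3$ there are a convex body $P\subseteq\R^d$ and a Cantor set $A$, contained in a circle, such that $\II$ has a strategy in $G_P(A)$ which guarantees $P_4\cap A=\emptyset$. In particular, $P$ is not tame.
\end{theorem}

The positive results can nevertheless be extended considerably. A segment $[a,b]\subseteq P$ is a \emph{maximal chord} if $P$ contains no longer parallel segment. We call $P$ \emph{deep} if there is a $\delta>0$ such that, in every direction, $P$ has a maximal chord whose midpoint is at distance at least $\delta$ from $\partial P$.

\begin{theorem}\label{thm:deep}
Every deep convex body is tame. In particular, the closed unit ball of every norm on $\R^d$ is tame, and so is every smooth or strictly convex body.
\end{theorem}

Here smooth means that each boundary point lies on only one supporting hyperplane. The next theorem contains the case of polytopes. It also covers the body in $\R^3$ which is presented in \cite[\S8]{CFJ} as being out of reach of the methods there, since that body has countably many extreme points.

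\begin{theorem}\label{thm:faces}
Suppose that the convex body $P\subseteq\R^d$ has countably many extreme points, and that each $2$-dimensional plane is parallel to only finitely many faces of $P$. Then $P$ is tame. In particular, every convex body in $\R^3$ with countably many extreme points is tame.
\end{theorem}

The following two results describe the set of tame bodies in the Hausdorff metric. The first identifies its interior, and the second rules out a characterization of tameness by any Borel condition.

\begin{theorem}\label{thm:stable}
Let $d\geq3$ and let $K\subseteq\R^d$ be a convex body. Then all convex bodies sufficiently close to $K$ are tame iff no maximal chord of $K$ is contained in $\partial K$.
\end{theorem}

Thus the tame bodies contain a dense open set, while cubes and simplices are limits of bodies which are not tame.

\begin{theorem}\label{thm:borel}
The set of tame convex bodies in $\R^3$ is not Borel.
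\end{theorem}

The statement about norms in Theorem~\ref{thm:deep} characterizes finite dimension.

\begin{theorem}\label{thm:banach}
A separable real Banach space is finite dimensional iff the closed unit ball of every equivalent norm on it is tame.
\end{theorem}

In proving tameness there is only one implication to check.

\begin{fact}[\cite{CFJ}]\label{fact}
A convex body $P$ is tame iff $\II$ has no winning strategy in $G_P(A)$ for any uncountable $A$.
\end{fact}

Indeed, $\II$ wins on a countable set by deleting its points one at a time, and if $\I$ wins $G_P(A)$ then $A$ contains a perfect set \cite[Fact~5]{CFJ}. If $A$ contains a perfect set, then it contains a compact perfect set $F$. The game $G_P(F)$ is closed and hence determined \cite[Remark~1]{CFJ}. So if $\II$ does not win it, then $\I$ wins it, and wins $G_P(A)$ as well.

We turn to the derivative introduced in \cite[Definition~7]{CFJ}. For a copy $Q$, consider the points of $A\cap\partial Q$ which are limit points of $A\cap Q^\circ$, or of $A\cap\partial Q\cap H$ for some supporting hyperplane $H$ of $Q$. The copy is \emph{good} for $A$ if no copy of smaller scale contains all these points. The set $A'_P$ is obtained by removing from $A$ every open ball which contains no good copy. Transfinite iteration ends at a set $A^\infty_P$. Question~2 of \cite{CFJ} asks whether, for every $P$, a closed set $A$ is countable iff $A^\infty_P=\emptyset$. The answer is again negative.

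\begin{theorem}\label{thm:der}
\begin{enumerate}
\item In Theorem~\ref{thm:counter} we may require that $A'_P=\emptyset$.
\item If $P$ is deep, then $F'_P=F$ for every perfect set $F$. Hence, for closed $A$, the set $A^\infty_P$ is the perfect kernel of $A$.
\end{enumerate}
\end{theorem}

Several ideas below come from \cite{CFJ}. Lemma~\ref{lem:thin} is a form of their argument with terminal positions, in which the Lindel\"of property replaces elementary substructures, and Lemma~\ref{lem:cone} is a short substitute for their cone lemma. The idea of trapping the target set on the boundary of $\I$'s move appears in an example of Simmons in Hilbert space \cite[\S8]{CFJ}, and the target set in our proof of Theorem~\ref{thm:banach} is an adaptation of his. The main new step is the construction in \S\S\ref{sec:counter}--\ref{sec:split}, which produces such a trap in three dimensions.

We fix some notation. For a bounded set $E$, let $R(E)$ be the infimum of the scales of the copies of $P$ containing $E$. Then $R(E)=R(\overline E)$, and the infimum is attained if $E$ has at least two points. If $[a,b]$ is a maximal chord of a copy $Q$, then $R(\{a,b\})=\rho(Q)$. A segment $[a,b]\subseteq P$ is a maximal chord iff $b-a\in\partial(P-P)$. By supporting $P-P$ at $b-a$, we see that this holds iff some non-zero linear functional attains its minimum on $P$ at $a$ and its maximum at $b$.

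We write $\ri F$ for the relative interior of a convex set $F$. An affine subspace $S$ is \emph{parallel} to $F$ if a translate of $S$ lies in the affine hull of $F$. For a non-empty convex $F\subseteq P$ and a copy $Q=x+\rho P$, put
\[
Q[F]=x+\rho\,\ri F.
\]
In particular, $Q[P]=Q^\circ$.

\section{The deep case}\label{sec:deep}

The following lemma holds for every convex body $P$. It contains all the game theory needed for Theorems~\ref{thm:deep} and~\ref{thm:faces}.

\begin{lemma}\label{lem:thin}
Let $F\subseteq P$ be non-empty and convex, and let $S$ be an affine subspace parallel to $F$. Suppose that $A\subseteq S$ is uncountable and that $\II$ has a winning strategy in $G_P(A)$. Then there are an uncountable $B\subseteq A$ and an $r>0$ such that
\[
R(B\cap Q[F])<\rho(Q)\qquad\text{for every copy $Q$ with $\rho(Q)<r$.}
\]
\end{lemma}

\begin{proof}
We first claim that if $x\in Q_0[F]$, then every sufficiently small copy $Q$ with $x\in Q[F]$ is contained in $Q_0$. Let $\lambda=\rho(Q)/\rho(Q_0)<1$, and write $Q=(1-\lambda)c+\lambda Q_0$. Then $x=(1-\lambda)c+\lambda q$ for some $q\in Q_0[F]$, so
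\[
c=x+\frac{\lambda}{1-\lambda}(x-q).
\]
This point lies in the affine hull of $Q_0[F]$, within $\frac\lambda{1-\lambda}\diam Q_0$ of $x$. For small $\lambda$ it therefore belongs to $Q_0[F]$, and the claim follows by convexity.

Let $\tau$ be a winning strategy for $\II$. If $p$ is a position of even length consistent with $\tau$, and $Q$ is a legal move at $p$, let $p*Q$ be $p$ followed by $Q$ and the reply $\tau(p,Q)$. Define
\[
U(\emptyset)=S,\qquad U(p*Q)=(S\cap Q[F])\sm\tau(p,Q).
\]
These sets are open in $S$, because $S$ is parallel to $F$. So for each $p$, countably many of the sets $U(p*Q)$ have the same union as all of them. Starting from the empty position and making such a choice at each node, we obtain a countable tree $T$ of positions.

For each $x\in A$ there is a $p\in T$ such that $x\in U(p)$, but $x\notin U(p*Q)$ for every legal $Q$. Otherwise $T$ would have an infinite branch along which $x\in U(p)$, and this would be a run consistent with $\tau$ and won by $\I$. By the claim, and since $x$ has positive distance from $\II$'s last move (if there is one), there is an integer $k\geq1$ such that every copy $Q$ of scale less than $1/k$ with $x\in Q[F]$ is legal at $p$.

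One pair $(p,k)$ works for all $x$ in an uncountable set $B\subseteq A$. Let $\rho(Q)<1/k$, and assume that $Q[F]$ meets $B$, as otherwise there is nothing to prove. Then $Q$ is legal at $p$ and $B\cap Q[F]\subseteq\tau(p,Q)$. The latter is a copy of smaller scale than $Q$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $P$ be deep, $B\subseteq\R^d$ uncountable, and $r>0$. Then there is a copy $Q$ of scale less than $r$ with a maximal chord $[x,y]$ such that $x,y\in B$ and both are limit points of $B\cap Q^\circ$.
\end{lemma}

\begin{proof}
Let $\delta$ witness that $P$ is deep, and let $D=\diam P$. Cover the unit sphere by finitely many sets $V_i$ of diameter at most $\delta/D$. For $x\in B$ let
\[
B_i(x)=\{z\in B\sm\{x\}\colon (z-x)/|z-x|\in V_i\}.
\]
For each $x\in B$ there is an integer $k\geq1$ such that, for every $i$, the distance from $x$ to $B_i(x)$ is either $0$ or greater than $1/k$. One $k$ works for uncountably many $x$. Among these choose distinct $x,y$ with $|x-y|<\min\{1/k,2\delta r\}$.

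Let $m=(x+y)/2$. Since $P$ is deep, $[x,y]$ is a maximal chord of a copy $Q$, of scale $\rho$ say, which contains the ball of radius $\rho\delta$ about $m$. By maximality $2\rho\delta\leq|x-y|$, so $\rho<r$. Also $|m-x|\leq\rho D/2$.

Choose $i$ with $y\in B_i(x)$. By the choice of $k$, the point $x$ is a limit point of $B_i(x)$. For $u\in V_i$, the point $x+|m-x|u$ is within $\rho\delta/2$ of $m$, and so lies in $Q^\circ$. By convexity, every $z\in B_i(x)$ with $|z-x|\leq|m-x|$ lies in $Q^\circ$. Thus $x$ is a limit point of $B\cap Q^\circ$. The same argument applies to $y$.
\end{proof}

\begin{lemma}\label{lem:open}
If no maximal chord of $K$ lies in $\partial K$, then every convex body sufficiently close to $K$ is deep.
\end{lemma}

\begin{proof}
Otherwise there are bodies $K_j\to K$ and maximal chords $[a_j,b_j]$ of $K_j$ whose midpoints are within $1/j$ of a supporting hyperplane $H_j$ of $K_j$. Let $w_j$ be a linear functional of norm one which is minimal on $K_j$ at $a_j$ and maximal at $b_j$. Along a subsequence, $a_j$, $b_j$, $w_j$ and $H_j$ all converge. In the limit we get a maximal chord of $K$ whose midpoint lies on a supporting hyperplane of $K$. The whole chord then lies on that hyperplane, contrary to the hypothesis.
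\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Suppose that $P$ is deep and that $\II$ wins on an uncountable set. Take $B$ and $r$ from Lemma~\ref{lem:thin}, with $F=P$ and $S=\R^d$. Then take $Q$, $x$, $y$ from Lemma~\ref{lem:cone}. We get
\[
\rho(Q)=R(\{x,y\})\leq R(B\cap Q^\circ)<\rho(Q),
\]
a contradiction. So $P$ is tame by Fact~\ref{fact}.

If $P=-P$, then $P-P=2P$, so $[-b,b]$ is a maximal chord for each $b\in\partial P$. Hence $P$ is deep. A maximal chord $[a,b]\subseteq\partial P$ gives two supporting hyperplanes at $b$, one containing $a$ and one not. So smooth bodies have no such chord, and clearly strictly convex bodies have none. Both are deep by Lemma~\ref{lem:open}.
\end{proof}

\section{Bodies with countably many extreme points}\label{sec:faces}

In this section we prove Theorem~\ref{thm:faces}. A \emph{face} of $P$ is a non-empty convex subset which contains every segment of $P$ whose relative interior it meets. The body $P$ is one of its faces. We use the following standard facts \cite[\S18]{Rockafellar}. The relative interiors of the faces partition $P$. Each face is the intersection of $P$ with its affine hull, and is the convex hull of a set of extreme points of $P$. A face is therefore determined by finitely many extreme points, so a body as in Theorem~\ref{thm:faces} has countably many faces.

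Suppose that $\II$ wins on an uncountable set $A$. Let $S$ be an affine subspace of least dimension such that $A\cap S$ is uncountable. A winning strategy for $\II$ also wins on every subset of $A$, so we may assume $A\subseteq S$. Every proper affine subspace of $S$ meets $A$ in a countable set.

Suppose first that $S$ is a line. Let $F$ be a maximal chord of $P$ parallel to $S$, and take $B$ and $r$ from Lemma~\ref{lem:thin}. All but countably many points of $B$ are limits of $B$ from both sides in $S$. Choose two such points $x,y$, so close that the copy $Q$ for which $Q[F]$ is the open segment $(x,y)$ has scale less than $r$. Then $R(B\cap Q[F])=R(\{x,y\})=\rho(Q)$, a contradiction.

Now suppose $\dim S\geq2$. Only finitely many faces are parallel to $S$. Applying Lemma~\ref{lem:thin} to them successively, we obtain one uncountable $B\subseteq A$ and one $r>0$ which satisfy its conclusion for all of these faces. By shrinking $B$ we may assume that $R(B)<r$, and that every neighborhood of every point of $B$ contains uncountably many points of $B$. Let $Q\supseteq B$ be a copy of scale $R(B)$.

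The sets $Q[F]$, where $F$ ranges over the faces, partition $Q$. If $F$ is not parallel to $S$, then $S\cap Q[F]$ lies in a proper affine subspace of $S$, so $B\cap Q[F]$ is countable. If $F$ is parallel to $S$ and $Q[F]$ meets $S$, then $S$ lies in the affine hull of $Q[F]$, and hence $Q\cap S\subseteq\overline{Q[F]}$. Two faces of this second kind would each meet the relative interior of the other, and so would be equal.

Consequently there is a single face $F$, parallel to $S$, such that $B\sm Q[F]$ is countable. Then $B\cap Q[F]$ is dense in $B$, and
\[
R(B\cap Q[F])=R(B)=\rho(Q).
\]
This contradicts the choice of $B$ and $r$, so $P$ is tame. Finally, in $\R^3$ a plane is parallel to at most two faces other than $P$. This proves Theorem~\ref{thm:faces}.\qed

\section{Counterexamples in dimension three and higher}\label{sec:counter}

Fix $d\geq3$ and write $\R^d=\R^2\times\R\times\R^{d-3}$. The target set will lie on the unit circle of the plane $L=\R^2\times\{0\}\times\{0\}$. We want any two of its points to lie in a unique smallest copy of $P$, and we want the points of the target set between them to be extreme points of that copy. To achieve this, we rescale each relevant arc of the circle to have a chord of length $2$, and we place the rescaled arcs at different heights. Their convex hull will give $P$.

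Let
\[
n_\theta=(\sin\theta,\cos\theta),\qquad v_\theta=(\cos\theta,-\sin\theta),
\]
so that $n_\phi=\cos(\phi-\theta)\,n_\theta+\sin(\phi-\theta)\,v_\theta$. Let $J=(-\frac14,\frac14)$. To $s\leq t$ in $J$ we attach the \emph{mid-angle} $\theta=(s+t)/2$ and the number $\kappa=(t-s)/2$, and we define
\begin{align*}
g_\kappa(\sigma)&=\frac{(1-\sigma^2)\sin\kappa}{\sqrt{1-\sigma^2\sin^2\kappa}+\cos\kappa}\qquad(|\sigma|\leq1),\\
\gamma_{s,t}&=\{\sigma v_\theta+g_\kappa(\sigma)n_\theta\colon|\sigma|\leq1\},\\
W_{s,t}&=\{\sigma v_\theta+y\,n_\theta\colon|\sigma|\leq1,\ y\leq g_\kappa(\sigma)\}.
\end{align*}
The curve $\gamma_{s,t}$ has endpoints $\pm v_\theta$. If $s=t$, it is a segment. If $s<t$, the substitution $\sigma=\sin(\phi-\theta)/\sin\kappa$ shows that it is the circular arc
\[
\gamma_{s,t}=\Bigl\{\frac{n_\phi-\cos\kappa\;n_\theta}{\sin\kappa}\colon s\leq\phi\leq t\Bigr\}.
\]
The set $W_{s,t}$ is closed and convex, and its interior is given by $|\sigma|<1$ and $y<g_\kappa(\sigma)$.

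\begin{definition}
A \emph{frame over $(s,t)$} is a tuple $\xi=(s,t,\mu,h,e)$ with $s\leq t$ in $J$, $\mu,e\in\R^2$ and $h\in\R$. It determines an affine surjection $\pi_\xi\colon\R^d\to\R^2$, an arc $\Gamma_\xi$ and a convex cylinder $Z_\xi$, by
\begin{gather*}
\pi_\xi(z,h',y)=z-\mu-(h'-h)e,\\
\Gamma_\xi=(\mu+\gamma_{s,t})\times\{h\}\times\{0\},\qquad Z_\xi=\pi_\xi^{-1}(W_{s,t}).
\end{gather*}
Two frames $\xi,\xi'$ are \emph{compatible} if $\Gamma_{\xi'}\subseteq Z_\xi^\circ$ and $\Gamma_\xi\subseteq Z_{\xi'}^\circ$.
\end{definition}

We regard the set of frames as a subspace of $\R^7$. Note that $\pi_\xi$ maps $\Gamma_\xi$ bijectively onto $\gamma_{s,t}$. The frame $\xi_*=(0,0,0,0,0)$ has
\[
\Gamma_{\xi_*}=[-1,1]\times\{0\}^{d-1},\qquad Z_{\xi_*}=\{x\in\R^d\colon|x_1|\leq1,\ x_2\leq0\}.
\]
The proof of the next lemma is deferred to \S\ref{sec:split}.

\begin{lemma}\label{lem:frames}
For every neighborhood $N$ of $\xi_*$ there are a Cantor set $C\subseteq J$ and pairwise compatible frames $\xi_{s,t}\in N$, indexed by the pairs $s\leq t$ in $C$, such that $\xi_{s,t}$ is over $(s,t)$ and depends continuously on $(s,t)$.
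\end{lemma}

Let $K$ be a convex body such that
\begin{equation}\label{eq:normal}
\Gamma_{\xi_*}\subseteq K\subseteq Z_{\xi_*},\qquad L\cap K^\circ\neq\emptyset.
\end{equation}
The box $[-1,1]\times[-1,0]\times[-1,1]^{d-2}$ is an example. Let $\epsilon>0$. Choose a polytope $K_0\subseteq K^\circ$, within Hausdorff distance $\epsilon$ of $K$, whose interior meets $L$. Choose a neighborhood $N$ of $\xi_*$ so small that, for every $\xi=(s,t,\mu,h,e)\in N$:
\begin{enumerate}
\item[(a)] $K_0\subseteq Z_\xi^\circ$;
\item[(b)] the plane $\R^2\times\{h\}\times\{0\}$ meets $K_0^\circ$;
\item[(c)] $\Gamma_\xi$ lies in the $\epsilon$-neighborhood of $K$.
\end{enumerate}
Take $C$ and the frames $\xi_{s,t}$ from Lemma~\ref{lem:frames}. For $s<t$ in $C$ and $s\leq\phi\leq t$, let
\[
p_{s,t}(\phi)=\Bigl(\mu+\frac{n_\phi-\cos\kappa\;n_\theta}{\sin\kappa},\,h,\,0\Bigr)\in\Gamma_{\xi_{s,t}},
\]
where $\mu$ and $h$ are those of $\xi_{s,t}$. For a non-empty closed set $E\subseteq C$, define
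\begin{gather*}
X_E=\bigcup_{s\in E}\Gamma_{\xi_{s,s}}\ \cup\ \{p_{s,t}(\phi)\colon s,\phi,t\in E,\ s\leq\phi\leq t,\ s<t\},\\
P_E=\conv(K_0\cup X_E),\qquad A_E=\{a_\phi\colon\phi\in E\},\quad\text{where }a_\phi=(n_\phi,0,0).
\end{gather*}
The set $X_E$ is compact. Indeed, if $(s_j,\phi_j,t_j)\to(s,\phi,t)$, then the points $p_{s_j,t_j}(\phi_j)$ converge to $p_{s,t}(\phi)$ when $s<t$, and accumulate only on $\Gamma_{\xi_{s,s}}$ when $s=t$. So $P_E$ is a convex body, and by (c) it is within $\epsilon$ of $K$.

\begin{lemma}\label{lem:trap}
Let $Q$ be a copy of $P_E$. Then either $A_E\cap Q$ is contained in a copy of smaller scale, or else every point of $A_E\cap Q$ is an extreme point of $Q$ and $L$ meets $Q^\circ$.
\end{lemma}

\begin{proof}
We may assume that $A_E\cap Q$ has at least two points. Let $s<t$ be the least and the greatest $\phi\in E$ with $a_\phi\in Q$. Write $\xi=\xi_{s,t}=(s,t,\mu,h,e)$ and $p=p_{s,t}$. By compatibility and (a), the set $Y=K_0\cup X_E$ satisfies
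\begin{equation}\label{eq:Y}
Y\subseteq\Gamma_\xi\cup Z_\xi^\circ.
\end{equation}
The homothety
\[
T(x)=(\cos\kappa\;n_\theta,0,0)+\sin\kappa\,\bigl(x-(\mu,h,0)\bigr)
\]
sends $p(\phi)$ to $a_\phi$. Hence $Q_*=T(P_E)$ is a copy of scale $\sin\kappa$ which contains $A_E\cap Q$. If $\rho(Q)>\sin\kappa$, the first alternative holds. So assume $\rho=\rho(Q)\leq\sin\kappa$.

Consider the affine function $w(x)=\ip{\pi_\xi(x)}{v_\theta}$. By \eqref{eq:Y} we have $|w|\leq1$ on $Y$, with $w=-1$ only at $p(s)$ and $w=1$ only at $p(t)$. The same is then true on $P_E=\conv Y$. Write $Q=q+\rho P_E$, $a_s=q+\rho x$ and $a_t=q+\rho x'$, where $x,x'\in P_E$. Since $a_t-a_s=(2\sin\kappa\;v_\theta,0,0)$, we have
\[
2\geq w(x')-w(x)=\frac{2\sin\kappa}{\rho}\geq2.
\]
Thus $\rho=\sin\kappa$ and $x=p(s)$, which gives $Q=Q_*$. By (b), $L$ meets $Q^\circ$.

Let $\phi\in E\cap[s,t]$, and put $u(x)=\ip{\pi_\xi(x)}{n_\phi}$. On $\Gamma_\xi$ this function attains its maximum only at $p(\phi)$. Since $W_{s,t}=\gamma_{s,t}-[0,\infty)n_\theta$ and $\ip{n_\theta}{n_\phi}>0$, that value is also its maximum on $Z_\xi$. It is therefore not attained on $Z_\xi^\circ$. By \eqref{eq:Y}, the point $p(\phi)$ is the only maximizer of $u$ on $Y$, and hence on $P_E$. So $p(\phi)$ is an extreme point of $P_E$, and $a_\phi$ is an extreme point of $Q$.
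\end{proof}

\begin{lemma}\label{lem:win}
In $G_{P_E}(A_E)$, player $\II$ can guarantee that $P_4\cap A_E=\emptyset$.
\end{lemma}

\begin{proof}
If $A_E\cap P_0$ lies in a copy of smaller scale, $\II$ plays that copy. Otherwise $A_E\cap P_0$ consists of extreme points of $P_0$, by Lemma~\ref{lem:trap}, and $\II$ plays any smaller copy which meets $P_0$. Then $P_2\subsetneq P_0$, so $P_2=(1-\lambda)c+\lambda P_0$ with $0<\lambda<1$. Here $c\in P_0$, because $c$ is the fixed point of a contraction which maps $P_0$ into itself. An extreme point of $P_0$ of the form $(1-\lambda)c+\lambda q$, with $q\in P_0$, must equal $c$. So $P_2$ contains at most one point of $A_E$, and $\II$ deletes it with $P_3$.
\end{proof}

Taking $E=C$ proves Theorem~\ref{thm:counter}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If no maximal chord of $K$ lies in $\partial K$, apply Lemma~\ref{lem:open} and Theorem~\ref{thm:deep}. Conversely, let $[a,b]\subseteq\partial K$ be a maximal chord. There is an affine function $x_1$ with $|x_1|\leq1$ on $K$, $x_1(a)=-1$ and $x_1(b)=1$. There is also a non-constant affine function $x_2$ with $x_2\leq0$ on $K$ and $x_2=0$ on $[a,b]$.

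Fix $c\in K^\circ$. Since $x_2(c)<0$, the pair $(x_1,x_2)$ is an affine coordinate system on the plane through $a,b,c$. Complete it to an affine coordinate system on $\R^d$ by functions $x_3,\dots,x_d$ which vanish on this plane. In these coordinates $K$ satisfies \eqref{eq:normal}. Tameness is invariant under affine isomorphisms, and $\epsilon$ was arbitrary. So the bodies $P_C$ show that $K$ is a limit of bodies which are not tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Let $d=3$, and fix the data of the construction above. If $E$ is uncountable, then $P_E$ is not tame, by Lemma~\ref{lem:win}. Each extreme point of $P_E$ is a vertex of $K_0$, an endpoint of a segment $\Gamma_{\xi_{s,s}}$ with $s\in E$, or a point $p_{s,t}(\phi)$ with $s,\phi,t\in E$. So if $E$ is countable, then $P_E$ is tame by Theorem~\ref{thm:faces}.

The map $E\mapsto P_E$ is continuous for the Hausdorff metrics. To see this, let $E_j\to E$. The argument for the compactness of $X_E$ shows that every accumulation point of a sequence $x_j\in X_{E_j}$ lies in $X_E$. Conversely, every point of $X_E$ is a limit of points of $X_{E_j}$, obtained by approximating its parameters in $E_j$ (equal parameters being approximated by equal ones). So $X_{E_j}\to X_E$, and hence $P_{E_j}\to P_E$.

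By a theorem of Hurewicz \cite[Theorem~27.5]{Kechris}, the uncountable compact subsets of a Cantor set form a complete analytic, and hence non-Borel, set. We have exhibited this set as a continuous preimage of the set of bodies which are not tame.
\end{proof}

\section{Splitting lemmas}\label{sec:split}

We now prove Lemma~\ref{lem:frames} by a fusion argument. When a point of a finite approximation to $C$ is split in two, a frame over a pair of distinct points has to be split into two compatible frames. A frame over a pair $(s,s)$ has to be split into three.

We start with some observations. Compatibility is an open condition on pairs of frames. Indeed, $\Gamma_\xi$ is parametrized by $[-1,1]$, continuously in $\xi$, and membership in $Z_\xi^\circ$ is expressed by strict inequalities between continuous functions. For frames $\xi=(s,t,\mu,h,e)$ and $\xi'=(s',t',\mu',h',e')$, put
\[
\Delta(\xi,\xi')=\mu'-\mu-(h'-h)e.
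\]
Then
\begin{equation}\label{eq:offset}
\Gamma_{\xi'}\subseteq Z_\xi^\circ\iff\gamma_{s',t'}+\Delta(\xi,\xi')\subseteq W_{s,t}^\circ.
\end{equation}
In particular, compatible frames have different mid-angles, since two points differing by $2v_\theta$ cannot both lie in $W_{s,t}^\circ$.

The denominator of $g_\kappa$ exceeds $1$, so
\begin{equation}\label{eq:g}
0\leq g_\kappa(\sigma)\leq\kappa(1-\sigma^2)\leq\tfrac12(1-|\sigma|).
\end{equation}
It follows that if $(s,t)$ has mid-angle $\theta$, and $\theta'\in J$, then
\begin{equation}\label{eq:cos}
|\ip{z}{v_{\theta'}}|\leq\cos(\theta-\theta')\qquad\text{for all }z\in\gamma_{s,t}.
\end{equation}
Indeed, with $\alpha=\theta-\theta'$ the left side is at most $|\sigma|\cos\alpha+g_\kappa(\sigma)|\sin\alpha|$, and $|\sin\alpha|\leq\cos\alpha$ because $|\alpha|<\frac12$.

\begin{lemma}\label{lem:two}
Let $\xi$ be a frame over $(s,t)$ with $s<t$, and let $N$ be a neighborhood of $\xi$. For all sufficiently small $\eta>0$, there are compatible frames in $N$ over $(s-\eta,t)$ and $(s+\eta,t)$. The same holds for $(s,t-\eta)$ and $(s,t+\eta)$.
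\end{lemma}

\begin{proof}
Let $\xi=(s,t,\mu,h,e)$. Denote the two new pairs by $(s_\pm,t_\pm)$, and write $\kappa_\pm$, $n_\pm$, $v_\pm$, $\gamma_\pm$, $W_\pm$ for the objects attached to them. Their mid-angles differ by $\eta$. Let
\[
\xi_\pm=(s_\pm,\ t_\pm,\ \mu\pm\lambda e,\ h\pm\lambda,\ e\mp\lambda n_\pm),
\]
where $\lambda>0$ is fixed so small that $\xi_\pm\in N$ for all small $\eta$. Then
\[
\Delta(\xi_\pm,\xi_\mp)=-2\lambda^2n_\pm.
\]
For $z\in\gamma_\mp$, \eqref{eq:cos} gives $|\ip z{v_\pm}|\leq\cos\eta<1$. As $\eta\to0$, the difference $\ip z{n_\pm}-g_{\kappa_\pm}(\ip z{v_\pm})$ tends to $0$ uniformly for $z\in\gamma_\mp$, by uniform continuity. Once it is less than $2\lambda^2$, we have $\gamma_\mp-2\lambda^2n_\pm\subseteq W_\pm^\circ$. Now apply \eqref{eq:offset}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\xi$ be a frame over $(s,s)$, and let $N$ be a neighborhood of $\xi$. For all sufficiently small $\eta>0$, there are pairwise compatible frames in $N$ over $(s-\eta,s-\eta)$, $(s-\eta,s+\eta)$ and $(s+\eta,s+\eta)$.
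\end{lemma}

\begin{proof}
Let $\xi=(s,s,\mu,h,e)$. Write $n=n_s$, $v=v_s$, $n_\pm=n_{s\pm\eta}$ and $v_\pm=v_{s\pm\eta}$. Put
\[
\lambda=\sqrt\eta,\qquad f_\pm=4\eta\,n_\pm\mp\tfrac34\eta^2v_\pm,
\]
and define
\begin{align*}
\xi_0&=(s-\eta,\ s+\eta,\ \mu+\eta n,\ h,\ e),\\
\xi_\pm&=(s\pm\eta,\ s\pm\eta,\ \mu\pm\lambda e,\ h\pm\lambda,\ e\mp f_\pm/\lambda).
\end{align*}
All three frames tend to $\xi$ as $\eta\to0$. Let $\gamma_0,\gamma_\pm$ be their planar arcs, so that $\gamma_\pm=[-v_\pm,v_\pm]$. From the definition of $\Delta$,
\[
\Delta(\xi_0,\xi_\pm)=-\eta n,\qquad\Delta(\xi_\pm,\xi_0)=\eta n-f_\pm,\qquad\Delta(\xi_\pm,\xi_\mp)=-2f_\pm.
\]
We verify \eqref{eq:offset} in each case. Since $g_\kappa\geq0$, it is enough to show that each translated point has $v$-coordinate in $(-1,1)$ and negative $n$-coordinate, in the basis attached to the first argument of $\Delta$.

First let $x=z-\eta n$ with $z\in\gamma_\pm$. Then
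\[
|\ip xv|\leq\cos\eta<1,\qquad\ip xn\leq\sin\eta-\eta<0.
\]

Next let $x=z+\eta n-f_\pm$ with $z\in\gamma_0$. We have $\ip n{v_\pm}=\mp\sin\eta$. Also $\ip z{n_\pm}\leq2\eta$, by \eqref{eq:g} with $\kappa=\eta$. Using \eqref{eq:cos}, we get
\begin{gather*}
|\ip x{v_\pm}|\leq\cos\eta+\bigl|\eta\sin\eta-\tfrac34\eta^2\bigr|=1-\tfrac14\eta^2+O(\eta^4),\\
\ip x{n_\pm}\leq2\eta+\eta-4\eta<0.
\end{gather*}

Finally let $x=z-2f_\pm$ with $z\in\gamma_\mp$. Then
\begin{gather*}
|\ip x{v_\pm}|\leq\cos2\eta+\tfrac32\eta^2=1-\tfrac12\eta^2+O(\eta^4),\\
\ip x{n_\pm}\leq2\eta-8\eta<0.
\end{gather*}
So all the required inequalities hold for small $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
We construct finite sets $C_k\subseteq J$. For each pair $s\leq t$ in $C_k$ we also construct a frame $\xi^k_{s,t}$ over $(s,t)$, and a compact neighborhood $N^k_{s,t}$ of it of diameter at most $2^{-k}$. We maintain the following condition:
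\begin{equation}\label{eq:fusion}
\text{if $(s,t)\neq(s',t')$, each frame in $N^k_{s,t}$ is compatible with each frame in $N^k_{s',t'}$.}
\end{equation}
Start with $C_0=\{0\}$, $\xi^0_{0,0}=\xi_*$ and $N^0_{0,0}\subseteq N$.

Given stage $k$, choose a point $c\in C_k$ among those which have gone longest without being split. Form $C_{k+1}$ by replacing $c$ with $c-\eta$ and $c+\eta$, where $\eta>0$ is small. The \emph{parent} of these two points is $c$, and every other point is its own parent. For small $\eta$ the parent map preserves $\leq$, so each pair of stage $k+1$ has a parent pair of stage $k$.

A pair not involving $c$ keeps its frame. A pair involving $c$ exactly once has two children, to which we apply Lemma~\ref{lem:two}. The pair $(c,c)$ has three children, to which we apply Lemma~\ref{lem:three}. There are finitely many pairs, so a single $\eta$ allows us to choose each new frame in the interior of the neighborhood assigned to its parent pair. New frames with the same parent are compatible by the two lemmas. New frames with different parents are compatible by \eqref{eq:fusion}. Since compatibility is open, we can choose the neighborhoods $N^{k+1}_{s,t}$, each inside that of its parent, so that \eqref{eq:fusion} continues to hold.

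Let $\Omega$ be the space of sequences $\alpha\in\prod_kC_k$ in which $\alpha_k$ is the parent of $\alpha_{k+1}$ for every $k$. Every point is eventually split, so $\Omega$ is homeomorphic to $2^\omega$. It is linearly ordered by coordinatewise comparison. For $\alpha\leq\alpha'$ in $\Omega$, let $\xi(\alpha,\alpha')$ be the unique frame in $\bigcap_kN^k_{\alpha_k,\alpha'_k}$. It depends continuously on $(\alpha,\alpha')$, and it lies over $(s(\alpha),s(\alpha'))$, where $s(\alpha)=\lim_k\alpha_k$. By \eqref{eq:fusion}, distinct pairs give compatible frames.

The map $s$ is continuous and preserves $\leq$. It is injective, because compatible frames have different mid-angles and $\xi(\alpha,\alpha)$ has mid-angle $s(\alpha)$. So $C=s(\Omega)$ is a Cantor set, and the frames $\xi_{s(\alpha),s(\alpha')}=\xi(\alpha,\alpha')$ are as required.
\end{proof}

\section{The derivative}\label{sec:der}

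\begin{proof}[Proof of Theorem~\ref{thm:der}]
(1) Let $P=P_C$ and $A=A_C$. We show that no copy $Q$ is good for $A$. This is clear if $A\cap Q$ lies in a smaller copy. Otherwise Lemma~\ref{lem:trap} shows that $A\cap Q^\circ=\emptyset$ and that $L$ meets $Q^\circ$. A supporting hyperplane of $Q$ therefore does not contain $L$, so it contains at most two points of the circle on which $A$ lies. The set of limit points in the definition of a good copy is then empty, and $Q$ is not good. Hence $A'_P=\emptyset$.

(2) Let $F$ be perfect, and let $U$ be an open ball which meets $F$. Choose a ball $U'$ centered at a point of $F$, with $\overline{U'}\subseteq U$. Apply Lemma~\ref{lem:cone} to the uncountable set $F\cap U'$, with $r$ so small that the resulting copy $Q$ lies in $U$. The points $x,y$ belong to $F\cap\partial Q$, they are limit points of $F\cap Q^\circ$, and no smaller copy contains both. So $Q$ is good for $F$, and $F'_P=F$.

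The operation $A\mapsto A'_P$ is monotone and removes all isolated points. For closed $A$, the set $A^\infty_P$ therefore both contains and is contained in the perfect kernel of $A$.
\end{proof}

\section{Infinite dimensional examples and questions}\label{sec:banach}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
The finite dimensional case is part of Theorem~\ref{thm:deep}. Let $(X,\|\cdot\|)$ be separable and infinite dimensional. Then $X$ contains a normalized basic sequence \cite[Theorem~1.a.5]{LT}, whose coefficient functionals are uniformly bounded and extend to $X$ by the Hahn--Banach theorem. We thus have $e_u\in X$ and $f_u\in X^*$, indexed by $u\in\{-1,1\}^{<\omega}$, and a constant $M\geq1$, with
\[
\|e_u\|=1,\qquad\|f_u\|\leq M,\qquad f_u(e_u)=1,\qquad f_u(e_w)=0\quad(w\neq u).
\]
Put $\delta=1/(8M)$ and define
\[
\nu(x)=\sup_u\ \max\bigl\{|f_u(x)|,\ (1-\delta)|f_u(x)|+\tfrac12\|x-f_u(x)e_u\|\bigr\}.
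\]
This is a norm, and $\frac12\|x\|\leq\nu(x)\leq2M\|x\|$. Let $P$ be its closed unit ball. We claim that
\begin{equation}\label{eq:face}
P\cap\{f_u=\pm1\}=\{\pm e_u+z\colon f_u(z)=0,\ \|z\|\leq2\delta\}.
\end{equation}
The inclusion $\subseteq$ follows from the term of index $u$ in the definition of $\nu$. If $x$ belongs to the right side, that term equals $1$. For $w\neq u$ we have $|f_w(x)|\leq2M\delta=\frac14$, so the term of index $w$ is at most
\[
\tfrac32|f_w(x)|+\tfrac12\|x\|\leq\tfrac38+\tfrac58=1.
\]
This proves \eqref{eq:face}.

The vectors $z$ in \eqref{eq:face} satisfy $\nu(z)\leq\frac12$. Hence, for every copy $Q$, the set $f_u(Q)$ is a closed interval of length $2\rho(Q)$, and the subset of $Q$ on which $f_u$ is maximal is covered by a copy of scale $\rho(Q)/2$. The same is true of the subset on which $f_u$ is minimal.

Following Simmons's example, let $A$ be the Cantor set consisting of the points
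\[
a_\alpha=\sum_{n\geq0}\delta^n\alpha(n)\,e_{\alpha\res n}\qquad(\alpha\in\{-1,1\}^\omega).
\]
Suppose that $\alpha$ extends $u$, where $u$ has length $n$, and let $c_u$ be the sum of the first $n$ terms of the series. Then
\[
a_\alpha=c_u+\delta^n(\alpha(n)e_u+z),\qquad f_u(z)=0,\qquad\|z\|\leq\frac\delta{1-\delta}\leq2\delta.
\]
So $a_\alpha\in c_u+\delta^nP$ by \eqref{eq:face}, and $f_u(a_\alpha)=\alpha(n)\delta^n$.

Now let $\I$ play $P_0$. If $P_0$ contains at most one point of $A$, then $\II$ wins at once. Otherwise let $u$, of length $n$, be the longest common initial segment of the $\alpha$ with $a_\alpha\in P_0$. The values of $f_u$ on $A\cap P_0$ are exactly $\pm\delta^n$, so $\rho(P_0)\geq\delta^n$. If the inequality is strict, $\II$ plays $c_u+\delta^nP$ and wins.

If $\rho(P_0)=\delta^n$, then $f_u(P_0)=[-\delta^n,\delta^n]$. Player $\II$ deletes the subset of $P_0$ on which $f_u$ is maximal. Every point of $A\cap P_2$ then has $f_u=-\delta^n$, and so minimizes $f_u$ on $P_2\subseteq P_0$. Player $\II$ deletes all of these points with $P_3$. Thus $\II$ wins on the uncountable set $A$, and $P$ is not tame.
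\end{proof}

\begin{remark}
Question~3 of \cite{CFJ} concerns compact sets $P\subseteq\ell_2$. As stated, it has a negative answer for a simple reason. If $P$ is a compact convex subset of an infinite dimensional Banach space, then $\bigcup_nn(P-P)$ is meager, so it omits some vector $v\neq0$. Each copy of $P$ meets the line $\R v$ in at most one point. So $\II$ wins on this line in one move, and no copy is good for it.
\end{remark}

We do not have a geometric characterization of all tame bodies, and Theorem~\ref{thm:borel} limits the form one could take. Its proof shows that the set of bodies in $\R^3$ which are not tame is $\boldsymbol\Sigma^1_1$-hard, but gives no upper bound.

\begin{question}
Is the set of tame convex bodies in $\R^d$ coanalytic?
\end{question}

The counterexamples of \S\ref{sec:counter} depend on an infinite construction. It is natural to ask whether this can be avoided in the critical dimension.

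\begin{question}
Is every semialgebraic convex body in $\R^3$ tame?
\end{question}

\end{document}
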